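\documentclass[fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{Nonlinear stability of globally subsonic spherically symmetric accretion in the Schwarzschild metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study radial perturbations of globally subsonic accretion in the Schwarzschild metric under standing wave boundary conditions, using the full relativistic Euler equations without truncation. We prove that every such flow is nonlinearly stable for all time. A small perturbation of bounded variation develops into a global entropy solution, which may contain shocks and entropy waves, and its size never exceeds a fixed multiple of the initial size. The result holds for any finite shell outside the horizon and any subsonic inflow. We also show that the saddle point and the escaping orbits of the Li\'enard model of this problem have no counterpart in the fluid equations, at any amplitude.
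\end{abstract}

\section{Introduction}

The stationary spherical accretion flows of Bondi \cite{Bondi} and Michel \cite{Michel} include a family that is subsonic everywhere. Its stability is usually tested with standing waves, that is, with perturbations of the accretion rate that vanish at two radii. In linear theory these waves oscillate with constant amplitude \cite{Petterson}. The relativistic theory begun by Moncrief \cite{Moncrief} is also linear, as are its recent extensions \cite{Das,Jangid}.

Sen and Ray \cite{Sen} went beyond linear order for Newtonian flow, and Shaikh \cite{Shaikh} did so in the Schwarzschild metric. They keep the quadratic terms and assume a single spatial profile. The amplitude then obeys a Li\'enard equation. In \cite{Shaikh} its small orbits spiral towards the origin, while its large orbits escape past a saddle point. This reduction does not decide stability, because it leaves out the steepening of sound waves into shocks and the entropy that the shocks produce.

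The theory of weak solutions does not seem to cover the problem either. LeFloch and Xiang \cite{LX} construct isothermal flows on the Schwarzschild background, with bounds on the total variation that may grow in time. For general balance laws with boundaries, existence is known on bounded time intervals \cite{CG,LiYu}. Bounds that are uniform in time are known for weak or dissipative sources \cite{Liu79,DH} and for dissipative boundaries \cite{Coron}. Recent results treat isentropic inflow and outflow near a constant state \cite{Kang} and transonic nozzle flows \cite{OS}. Glimm and Lax \cite{GL} used the spreading of rarefactions to control systems of two conservation laws, and \cite{HJ} treats two balance laws on the line. For the three Euler equations, Temple and Young \cite{TY} obtain bounds that grow with time. In the accretion problem there are three equations, the source is neither weak nor dissipative, and waves are reflected indefinitely. The inner boundary even amplifies them, by the factor $(c_s+|u|)/(c_s-|u|)$, where $u$ is the flow velocity and $c_s$ the sound speed.

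In this paper we prove that the flow is nevertheless stable, to all orders and for all time (Theorem \ref{main}). To our knowledge this is the first such result for subsonic accretion. The proof has three parts. Isentropic perturbations have an exactly conserved positive energy, which weak shocks dissipate. The entropy made by shocks can return energy to the sound waves, but it is carried out of the shell before it returns as much as was dissipated. Finally, the spreading of rarefactions turns the energy bound into bounds on the amplitude and the total variation.

Several tools are borrowed. The energy is a relative energy \cite{Dafermos} of energy--Casimir type \cite{Holm}, and its flux is familiar in aeroacoustics \cite{Myers}. The approximate solutions combine front tracking \cite{Bressan}, fractional steps \cite{DH} and LeVeque's superposition of waves \cite{LeVeque}. We count interactions by wave tracing \cite{Liu77}. The spreading estimate is of the type found in \cite{GL,BC}, with a weight modelled on that of Lax \cite{Lax64}.

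Section \ref{gov} gives the governing equations. Section \ref{pert} introduces exact perturbation variables and the energy. Section \ref{standing} states the theorem and constructs approximate solutions, and Section \ref{stab} completes the proof. Section \ref{lienard} returns to the Li\'enard system. The gravitational constant, the speed of light and the mass of the accretor are set to one.

\section{Governing equations}\label{gov}

In the tortoise coordinate $x$ the metric is
\begin{equation}
N^2(-dt^2+dx^2)+r^2d\Omega^2,\qquad N^2=1-2/r,\qquad dx=dr/N^2 .
\end{equation}
The flow occupies a shell $2<r_1\le r\le r_2<\infty$, which we write as $0\le x\le L$. We call its two boundaries walls, although gas flows through them. The pressure, enthalpy and sound speed of the gas are
\begin{equation}
p=K\rho^\gamma,\qquad h=1+\frac{\gamma p}{(\gamma-1)\rho},\qquad c_s^2=\frac{\gamma p}{\rho h},\qquad 1<\gamma\le2 .
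\end{equation}
We do not assume that $K$ is constant, and we use $s=\ln(K/K_0)$ as the entropy. Let $u=\tanh\varphi$ be the radial velocity measured by a static observer, and put
\begin{equation}
D=Nr^2\rho\cosh\varphi,\quad f=Du,\quad B=Nh\cosh\varphi,\quad \Pi=Bu,\quad \mathcal E=DB-N^2r^2p .
\end{equation}
Here $f=r^2\rho v^r$ is the mass flux used in \cite{Shaikh}, and $B=-hv_t$ is the Bernoulli function. The equations $\nabla_\mu(\rho v^\mu)=0$ and $\nabla_\mu T^{\mu\nu}=0$ become
\begin{equation}\label{euler}
\begin{aligned}
&\partial_tD+\partial_xf=0,\qquad \partial_t\mathcal E+\partial_x(fB)=0,\\
&\partial_t(D\Pi)+\partial_x(f\Pi+N^2r^2p)=p\,\partial_x(N^2r^2)-\rho hr^2N\partial_xN .
\end{aligned}
\end{equation}

The background is any smooth stationary solution with $s=0$ that is a globally subsonic inflow:
\begin{equation}\label{subsonic}
-c_{s0}(x)<u_0(x)<0\qquad(0\le x\le L).
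\end{equation}
Its flux $f_0$ and Bernoulli function $B_0$ are constants. The boundary conditions are
\begin{equation}\label{bc}
f(t,0)=f(t,L)=f_0,\qquad s(t,L)=0 .
\end{equation}
The first two are the standing wave conditions. The third fixes the entropy of the entering gas. By an \emph{entropy solution} we mean a solution of (\ref{euler}) in distributions that has bounded variation in $x$, is continuous in time with values in $L^1$, obeys $\partial_t(Ds)+\partial_x(fs)\ge0$, and has traces satisfying (\ref{bc}) for almost every $t$.

\section{Perturbation analysis to all orders}\label{pert}

\subsection{Perturbation variables}

Let $\theta(p)=\int c_s\,d\rho/\rho$, taken along the isentrope $s=0$, and let $z_\pm=\theta(p)\pm\varphi$. At fixed $x$ and $s=0$,
\begin{equation}
df=\frac{D}{2c_s}\big[(c_s+u)\,dz_+-(c_s-u)\,dz_-\big].
\end{equation}
Near the background, the condition $f=f_0$ on this isentrope therefore reads $z_-=Z(x,z_+)$, with $\partial Z/\partial z_+>0$. Define
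\begin{equation}
w_+=Z(x,z_+)-z_{-,0}(x),\qquad w_-=z_--z_{-,0}(x),\qquad V=(w,s)=(w_+,w_-,s).
\end{equation}
The background is $V=0$. The pair $w$ is a smooth, $x$-dependent change of coordinates of $(p-p_0,u-u_0)$. For some smooth function $k$,
\begin{equation}\label{wall}
f=f_0\iff w_+-w_-=s\,k(x,V).
\end{equation}

Write (\ref{euler}) as $\partial_tU(x,V)+\partial_xF(x,V)=G(x,V)$. From now on, subscripts $t,x,y,w,V$ denote partial derivatives with the other arguments fixed. Smooth solutions obey
\begin{equation}
\partial_tV+A\,\partial_xV=g(x,V),\qquad A=U_V^{-1}F_V,\qquad g=U_V^{-1}(G-F_x).
\end{equation}
We have $g(x,0)=0$. The entropy component of $g$ vanishes, since smooth flows transport $s$.

\subsection{Elementary waves}

With $x$ frozen and the source dropped, the system is that of special relativistic gas dynamics \cite{Anile}. The matrix $U_V$ is invertible, and $A$ has the eigenvalues
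\begin{equation}
\lambda_-<u<0<\lambda_+,\qquad \lambda_\pm=\tanh(\varphi\pm\operatorname{artanh}c_s).
\end{equation}
Across a contact discontinuity only $s$ changes. Across an acoustic rarefaction $s$ is constant, and if $s=0$ then only $w_\pm$ changes in the family $\pm$. In particular $A(x,0)$ is diagonal. Since $c_s$ increases with $\rho$, we have
\begin{equation}\label{gnl}
\pm\,\partial\lambda_\pm/\partial w_\pm>0 .
\end{equation}

Let $V^a$ and $V^b$ be the states ahead of and behind an acoustic wave, with respect to its direction of motion. Its \emph{jump} is $j=V^a-V^b=(j_+,j_-,j_s)$, and its \emph{strength} is $\sigma=j_\pm$. It is a rarefaction if $\sigma\ge0$ and a shock if $\sigma<0$.

We use the following standard facts \cite{Lax57,Bressan}. Shock and rarefaction curves are smooth and have contact of second order. The shock speed is the mean of the two characteristic speeds, up to $O(\sigma^2)$. Small Riemann problems are solvable, and the strengths are Lipschitz functions of the data. In addition, gas gains entropy in crossing a weak shock \cite{Thorne}. With $\sigma^-=\max(-\sigma,0)$ and coordinate vectors $\mathbf e_\pm$, it follows that
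\begin{equation}\label{curve}
j=\sigma\mathbf e_\pm+\Gamma_\pm(x,V^b,\sigma),\qquad
\Gamma_\pm=s^b\sigma\,P_\pm+(\sigma^-)^3\tilde P_\pm .
\end{equation}
The vectors $P_\pm,\tilde P_\pm$ are smooth in $(x,V^b,\sigma)$ and have no $\mathbf e_\pm$ component, and $P_\pm$ has no entropy component.

By (\ref{wall}), (\ref{curve}) and the implicit function theorem, small Riemann problems at the walls are also solvable, with Lipschitz dependence. The inner wall emits a $+$ wave. The outer wall emits a $-$ wave and a contact.

\subsection{The conserved energy}

In this subsection all quantities are evaluated at $s=0$. Smooth isentropic radial flows satisfy the irrotationality condition $\partial_t\Pi+\partial_xB=0$. From $B^2-\Pi^2=N^2h^2$ and $dp=\rho\,dh$ we obtain, at fixed $x$,
\begin{equation}\label{de}
d\mathcal E=B\,dD+f\,d\Pi .
\end{equation}
The pair $(D,\Pi)$ is a coordinate system because $u^2c_s^2<1$. In it the Hessian of $\mathcal E$ is the quadratic form
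\begin{equation}\label{hess}
dB\,dD+df\,d\Pi=\frac{DB}{2c_s}\big[(c_s+u)(1+uc_s)\,dz_+^2+(c_s-u)(1-uc_s)\,dz_-^2\big],
\end{equation}
which is positive definite exactly when the flow is subsonic.

Let a bar denote a $C^1$ isentropic reference solution, and define
\begin{equation}\label{HQ}
H=\mathcal E-\bar{\mathcal E}-\bar B(D-\bar D)-\bar f(\Pi-\bar\Pi),\qquad Q=(f-\bar f)(B-\bar B).
\end{equation}
For a smooth isentropic flow, (\ref{de}) gives
\[
\partial_tH+\partial_xQ=\bar D_t(B-\bar B)+\bar\Pi_t(f-\bar f)-\bar B_t(D-\bar D)-\bar f_t(\Pi-\bar\Pi).
\]
The linear terms on the right cancel because the Hessian is symmetric. Since $\partial_xw$ can be chosen freely at a point, $H$ and $Q$, as functions of $(t,x,w)$, satisfy
\begin{equation}\label{pair}
Q_{w_\pm}=\lambda_\pm H_{w_\pm},\qquad H_t+Q_x+H_w\cdot g=O(|\bar V_t|\,|w-\bar w|^2)\qquad(s=0).
\end{equation}

Unless stated otherwise, the reference is the background. The right side of the second relation is then zero, and by (\ref{hess}) the energy $E=\int_0^LH\,dx$ is comparable to $\|w\|_{L^2}^2$ for small $w$. For states with $s\neq0$ we use the same functions $H(x,w)$ and $Q(x,w)$. They are continuous across contacts.

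\section{Standing wave analysis with shocks}\label{standing}

We measure a perturbation by
\begin{equation}
\mathcal N(V)=\|w\|_{L^2}+\|w\|_{L^\infty}^{3/2}+\|s\|_{L^1}^{1/2}+\|s\|_{L^\infty}+\TV s .
\end{equation}

\begin{theorem}\label{main}
For every background satisfying (\ref{subsonic}) there is a constant $C$ with the following property. For every $M>0$ there is $\delta>0$ such that, if $\TV w(0)\le M$ and $\mathcal N(V(0))\le\delta$, then (\ref{euler}), (\ref{bc}) has an entropy solution for all $t\ge0$ with these initial data, and
\begin{equation}\label{result}
\mathcal N(V(t))\le C\,\mathcal N(V(0)),\qquad \TV w(t)\le C(1+M)\qquad(t\ge0).
\end{equation}
If $s=0$ initially, this solution agrees with any $C^1$ solution of the same problem for as long as the latter exists.
\end{theorem}

For example, isentropic data of small amplitude $\delta$ give pressure and velocity perturbations that remain $O(\delta)$ in $L^2$ and $O(\delta^{2/3})$ pointwise.

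Below, $C$ and $c$ are positive constants that depend only on the background. We choose in turn a small time $T<\min(1,L)$, a large $M\ge1$ and a small amplitude $\ep$, and we put
\[
\eta=\ep^{3/2}.
\]
Constants $C_M$ may also depend on $M$ and $T$, but not on $\ep$. Extend $s$ by zero beyond $x=L$ and define
\begin{equation}
S=\int_{(0,L]}e^x|ds|,\qquad Y=\int_0^Le^xD|s|\,dx,\qquad \mathcal L=E+\vartheta Y .
\end{equation}
The constants $\vartheta>0$ and $0<c_0\le1$ will be chosen independently of $M$ and $\ep$. Let $\mathcal K$ be the set of states with
\begin{equation}
|w_\pm|\le\ep,\qquad \TV w_++\TV w_-\le M,\qquad S\le\eta,\qquad \mathcal L\le c_0\ep^3 .
\end{equation}

\begin{proposition}\label{step}
One can fix $T,\vartheta,c_0$ so that the following holds for all large $M$ and all $\ep\le\ep_0(M)$. If $V(0)\in\mathcal K$, there is an entropy solution on $[0,T]$ with $|w_\pm|\le3\ep$, $\TV w\le CM$, $S\le2\eta$ and $\mathcal L\le2\mathcal L(0)$, and with $V(T)\in\mathcal K$.
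\end{proposition}

To deduce (\ref{result}), enlarge $M$ if necessary and choose $\ep$ so that $\eta=C_1\mathcal N(V(0))$. For a large fixed $C_1$ the data lie in $\mathcal K$. Iterating the proposition gives a global solution with $\mathcal N\le C\eta$. The last assertion of the theorem is proved in Section \ref{end}.

\subsection{Approximate solutions}

Let $\tau>0$ be small. The symbol $o(1)$ refers to $\tau\to0$ with all other parameters fixed, uniformly on $[0,T]$. Sample the data on a mesh of width at most $\tau$. Solve the frozen Riemann problems at all jumps and at both walls, and cut each rarefaction into fronts of strength at most $\tau$.

A contact then moves with speed $u(x,V)$, a rarefaction front with speed $\lambda_\pm(x,V^b)$, and a shock with the exact shock speed belonging to $(x,V^b,\sigma)$. The state $V$ is constant between fronts. An \emph{event} occurs when a front reaches a wall, or when two neighbouring fronts coincide and the velocity of the left one is at least that of the right one. Events are resolved one at a time by three rules.
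\begin{enumerate}
\item Fronts of different families cross and keep their jump vectors.
\item Fronts of the same family merge, and their jump vectors add.
\item A contact reaching $x=0$ leaves. An acoustic front reaching a wall is replaced by one of the other acoustic family, with jump $(j_-,j_+,-j_s)$.
\end{enumerate}
A reflection preserves the strength of the front and the wall values of $w_+-w_-$ and $s$. The conditions at $x=L$ therefore hold exactly. No event increases the number of fronts. As all speeds are below $1$ and $T<L$, a front reflects at most once and two fronts cross at most three times. So there are finitely many events.

This evolution is interrupted by \emph{restarts} at times $t_k$, with $\tau_k=t_k-t_{k-1}\in[\tau/2,\tau]$, chosen to avoid events. At a restart we take a mesh of width at most $\tau$ that avoids the fronts, and in the cell beginning at $x_i$ we replace $V$ by $V+\tau_kg(x_i,V)$. We then solve all Riemann problems again and cut the rarefactions as before.

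Define the \emph{size} of a front by
\begin{equation}
\|j\|=\max(|j_+|,|j_-|)+|j_s|/\eta .
\end{equation}
Size is preserved in crossings and reflections, subadditive in mergers, and additive when a rarefaction is cut. At a restart we compare each old front with the new wave of its family at the same point, and every other new wave with zero. Let $\mathcal P(t)$ be the total initial size plus all increases of size at restarts up to time $t$. We work under the provisional bounds
\begin{equation}\label{boot}
|w_\pm|\le4\ep,\qquad \mathcal P\le4M ,
\end{equation}
and will improve them to $3\ep$ and $3M$. One event or restart can enlarge these bounds by at most a fixed factor, which affects only the constants below. Induction over events and restarts then shows that the approximation exists and obeys (\ref{boot}) on $[0,T]$. Note that (\ref{boot}) implies
\begin{equation}
\TV V\le CM,\qquad |\sigma|\le8\ep,\qquad |s|\le\TV s\le4M\eta\le\ep .
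\end{equation}

It is convenient to regard size as carried by divisible \emph{parcels}. A parcel is created initially or at a restart and then follows a chain of fronts. Excess parcels are discarded whenever size decreases. The total amount ever created is $\mathcal P\le4M$. Each parcel has speed between $c$ and $1$ and reflects at most once, and two parcels cross at most three times.

\subsection{Errors of the approximation}

The \emph{defect} of an acoustic front is $j-\sigma\mathbf e_\pm-\Gamma_\pm(x,V^b,\sigma)$. The defect of the inner wall is $w_+-w_--sk$. Contacts remain exact, and all defects vanish just after a restart.

Let $d_\alpha$ be the accumulated change of the defect of front $\alpha$ since the last restart, taken in absolute value. In a merger we add the two old values, together with the difference between the new defect and the sum of the old ones. In a reflection we compare with the reflected old defect. Let $d(t)$ be the total over all fronts and the wall, and let $d_k=d(t_k-)$. The corresponding quantities for the entropy components are $d^s_\alpha$ and $d_k^s$. Sums over $k$ include the last, unfinished step. We call $j_\mp$ the \emph{cross component} of a $\pm$ front.

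\begin{lemma}\label{errors}
Under (\ref{boot}) the following hold.
\begin{enumerate}
\item[(a)] Every acoustic front has $\sigma_\alpha\le\tau+Cd_\alpha$.
\item[(b)] At the $k$th restart the total change of the jumps is at most $C(\tau_kM+d_k)$ in the strengths, $Cd_k+C_M\eta\tau_k$ in the cross components, and $Cd_k^s+C\ep^2(\tau_kM+d_k)$ in the entropy components.
\item[(c)] $\sum_kd_k\le C_M\eta$ and $\sum_kd_k^s\le C_M\ep^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Between restarts a positive strength can grow only when two rarefaction fronts merge. Let $\alpha$ be the rear one. By (\ref{gnl}), the speed of the leading front exceeds that of $\alpha$ by at least $c\sigma_\alpha-Cd_\alpha$. A merger therefore requires $\sigma_\alpha\le C'd_\alpha$ for a fixed $C'$. Since the $d_\alpha$ add, the bound $\sigma_\beta\le\tau+C'd_\beta$ passes from the leading front to the merged one.

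(b) The source step changes $w$ by $O(\tau_k\ep)$ and a jump $j$ by $O(\tau_k|j|)$. It does not change $s$. The new Riemann data thus differ from an exact wave of the old strength by $O(d_\alpha+\tau_k|j|)$, and the acoustic strengths change by the same order. The mesh points and walls add strengths of total $O(\tau_k\ep+d_k)$.

By (\ref{curve}), the entropy jumps of the acoustic waves change by $O(d^s_\alpha)$ plus $C\ep^2$ times these amounts. The total entropy jump at each interior point is unchanged, and $s$ remains zero at $x=L$, so the same bound holds for the contacts. The bound on cross components also follows from (\ref{curve}), because $|\partial_\sigma\Gamma|\le C_M\eta$, $|\Gamma_w|\le C_M\eta|\sigma|$ and $|\partial_s\Gamma|\le C|\sigma|$.

(c) By (\ref{curve}), motion changes a defect at a rate at most $C_M\eta\|j\|$. An arrival at a wall changes the front and wall defects by at most $C_M\eta\|j\|$. In both cases the bound for the entropy component is $C\ep^2\|j\|$. Crossing a front with jump $j'$ changes the defect by at most
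\[
C|\sigma|\big[(\sup|s|+\sigma^2)|j'|+|j'_s|\big]\le C_M\eta\|j\|\|j'\|,
\]
and its entropy component by at most $C\ep^2\|j\|\|j'\|$.

For a merger we use $|\partial_\sigma^2\Gamma|\le C(|s|+\sigma^-)$, where the term $|s|$ is absent for the entropy component. This gives the same bounds as for a crossing, with the additional term
\begin{equation}\label{cubic}
C|\sigma\sigma'|(|\sigma|+|\sigma'|)
\end{equation}
if at least one of the fronts is a shock.

Put $X=1+\sum d_k$. Counting parcels gives $\sum\|j\|\le4M$ over arrivals at walls, and $\sum\|j\|\|j'\|\le3(4M)^2$ over crossings. Two parcels can merge a second time only after a cut has separated them. By (a) and (b), a rarefaction cut at $t_k$ has strength at most $C(\tau+d_k)$. Hence
\[
\sum_{\rm mergers}\|j\|\|j'\|\le(4M)^2+\sum_{\rm cuts}\sigma^2\le C_MX .
\]

It remains to sum (\ref{cubic}). By (b), the total change of strengths at restarts is at most $C_MX$. A merger of a shock and a rarefaction lowers $\sum|\sigma|$ by $2\min(|\sigma|,|\sigma'|)$. These minima therefore sum to at most $C_MX$, and such mergers contribute at most $C_M\ep^2X$. A merger of two shocks raises $\sum(\sigma^-)^3$ by $3|\sigma\sigma'|(|\sigma|+|\sigma'|)$. That sum never exceeds $CM\ep^2$, and its total decrease at other mergers and at restarts is at most $C_M\ep^2X$. So mergers of shocks also contribute at most $C_M\ep^2X$.

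Altogether $\sum d_k\le C_M\eta X$ and $\sum d_k^s\le C_M\ep^2X$. For small $\ep$ the first inequality gives $X\le2$.
\end{proof}

The initial size is at most $M+1+C_M\ep^{1/2}$. By the lemma,
\[
\mathcal P\le M+1+CTM+C_M\ep^{1/2}\le3M
\]
if $T$ and then $\ep$ are small. This improves the second bound in (\ref{boot}).

Contacts move inwards with speed at least $c$, so their contribution to $S$ decays between restarts. The restarts add at most $C_M\ep^2$ in total, and the acoustic fronts contribute at most $C_M\ep^2$ at any time. Thus
\begin{equation}\label{Sbound}
S(t)\le e^{-ct}\eta+C_M\ep^2+o(1).
\end{equation}

Let $[\,\cdot\,]$ denote the right value minus the left value at a front. By Lemma \ref{errors},
\begin{equation}\label{RH}
\sum_\alpha\big|[F]-\dot x_\alpha[U]\big|\le Cd(t)+C\sum_{\sigma_\alpha>0}\sigma_\alpha^2\le C_M(\tau+d(t)),\qquad \int_0^T(\tau+d)\,dt=O(\tau).
\end{equation}
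We will also use the following balance. If $\mathsf h(t,x,V)$ and $\mathsf q(t,x,V)$ are $C^1$ in $(t,x)$ and $\mathsf h_w$ is Lipschitz, then
\begin{equation}\label{balance}
\begin{aligned}
\int_0^L\mathsf h\,dx\,\Big|_0^t=\int_0^t\Big\{&\mathsf q|_{x=0}-\mathsf q|_{x=L}+\sum_\alpha\big([\mathsf q]-\dot x_\alpha[\mathsf h]\big)\\
&+\int_0^L(\mathsf h_t+\mathsf q_x+\mathsf h_w\cdot g)\,dx\Big\}dt'+o(1).
\end{aligned}
\end{equation}
Between restarts this is direct differentiation, without the $g$ term. A restart adds $\tau_k\int\mathsf h_w\cdot g\,dx+O(\tau^2)$. These additions form a Riemann sum for the $g$ term, because
\begin{equation}\label{lip}
\|V(t)-V(t')\|_{L^1}\le C_M(|t-t'|+\tau).
\end{equation}

\section{Stability of the stationary flow}\label{stab}

\subsection{Energy and entropy}

Let $\Delta(t)=\int_0^t\sum_\alpha(\sigma_\alpha^-)^3dt'$. It measures the dissipation in shocks.

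\begin{lemma}\label{energy}
Under (\ref{boot}),
\begin{align}
&e^{ct}Y(t)+c\int_0^t|s(t',0)|\,dt'\le Y(0)+C\Delta(t)+o(1),\label{Ybound}\\
&E(t)+c\Delta(t)\le E(0)+C_M\ep\,Y(0)+o(1).\label{Ebound}
\end{align}
\end{lemma}

\begin{proof}
Apply (\ref{balance}) to $(\mathsf h,\mathsf q)=e^{x+ct}|s|\,(D,f)$. The continuity equation gives $f_x+D_w\cdot g=0$. The volume term is therefore $e^{x+ct}|s|D(c+u)$, which is nonpositive for small $c$. Contacts contribute nothing. By (\ref{curve}) and (\ref{RH}), the acoustic fronts contribute at most $C\Delta+o(1)$ in absolute value. The flux vanishes at $x=L$ and is at most $-c|s|$ at $x=0$. This proves (\ref{Ybound}).

Next let $\xi(t)$ be the path of a parcel on acoustic fronts, and differentiate $\int_{\xi(t)}^LD|s|\,dx$. The term at the moving endpoint is $D|s|(u-\dot\xi)$. Here $|u-\dot\xi|\ge c$, and the sign changes at most once. The other fronts contribute at most $C\Delta+o(1)$. The volume term and the restarts contribute at most $C\sup Y$. By (\ref{Ybound}),
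\[
\int|s(t',\xi(t')+)|\,dt'\le C(Y(0)+\Delta(t))+o(1),
\]
uniformly over parcels. The values of $s$ on the two sides of a front differ by $O((\sigma^-)^3+d_\alpha)$. Summing over parcels gives
\begin{equation}\label{transversal}
\int_0^t\sum_\alpha|\sigma_\alpha||s^b_\alpha|\,dt'\le C_M(Y(0)+\Delta(t))+o(1).
\end{equation}

Now apply (\ref{balance}) to $(H,Q)$, noting that $|H_w|+|Q_w|\le C\ep$. By (\ref{pair}) the volume term is $O(\ep Y)$. The flux vanishes at $x=L$. At $x=0$ it is $O(\ep|w_+-w_-|)=O(\ep|s|+d)$. Contacts contribute nothing.

Consider an exact $+$ front with $s^b=0$. By (\ref{pair}) and (\ref{curve}),
\[
[Q]-\dot x[H]=\int_0^\sigma(\lambda_+-\dot x)H_{w_+}\big|_{w^b+\zeta\mathbf e_+}d\zeta+O(\ep(\sigma^-)^3).
\]
For a rarefaction this is $O(\sigma^2)$. For a shock we have
\[
\lambda_+-\dot x=(\partial_{w_+}\lambda_+)(\zeta-\sigma/2)+O(\sigma^2),\qquad H_{w_+}=H_{w_+}(w^b)+H_{w_+w_+}\zeta+O(\sigma^2).
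\]
By (\ref{gnl}) and (\ref{hess}) it follows that
\[
[Q]-\dot x[H]=\tfrac1{12}(\partial_{w_+}\lambda_+)H_{w_+w_+}\sigma^3+O(\ep|\sigma|^3)\le-c|\sigma|^3 .
\]
For a $-$ front, both the orientation and the sign in (\ref{gnl}) are reversed, so the conclusion is the same. For a general front, the jump of $w$ differs from the case just treated by $O(|s^b\sigma|+d_\alpha)$, and the speed by $O(|s^b|)$. This adds $O(\ep|s^b\sigma|+d_\alpha)$.

Using (\ref{RH}), (\ref{Ybound}) and (\ref{transversal}), we obtain
\[
E(t)+c\Delta(t)\le E(0)+C_M\ep\,(Y(0)+\Delta(t))+o(1).
\]
For small $\ep$ the term $C_M\ep\Delta$ is absorbed on the left.
\end{proof}

Choose $\vartheta$ so small that $\vartheta C\Delta$ from (\ref{Ybound}) is absorbed by $c\Delta$ in (\ref{Ebound}). Then
\[
\mathcal L(t)\le E(0)+(\vartheta e^{-ct}+C_M\ep)Y(0)+o(1).
\]
For small $\ep$ this gives
\begin{equation}\label{Lbound}
\mathcal L(t)\le2\mathcal L(0)+o(1),\qquad \mathcal L(T)\le\mathcal L(0)+o(1).
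\end{equation}

\subsection{The amplitude}

We unfold the shell into the circle $\mathbb T=\mathbb R/2L\mathbb Z$. Put $W(y)=w_+(y)$ for $0<y<L$ and $W(y)=w_-(-y)$ for $-L<y<0$. Place a $\pm$ front at $y=\pm x$, and let $\mu_t=\sum\sigma_\alpha\delta_{y_\alpha}$. All atoms move in the positive direction, and a reflection is a passage through $y=0$ or $y=L$. We have
\begin{equation}\label{unfold}
\partial_yW=\mu_t+\varrho_t,\qquad |\varrho_t|(\mathbb T)\le C_M\eta ,
\end{equation}
where $\varrho_t$ consists of the cross components and the jump $w_+-w_-$ at $y=0$.

Let $\nu_k$ be the change of $\mu$ at $t_k$. At that time $W$ changes by $O(\tau_k\ep)$ pointwise. By Lemma \ref{errors}(b) and (\ref{wall}), the change of $\varrho$ has mass at most $Cd_k+C_M\eta\tau_k$. With $I$ ranging over arcs, we conclude that
\begin{equation}\label{nu}
\sum_k\sup_I|\nu_k(I)|\le CT\ep+C_M\eta,\qquad \sum_k|\nu_k|(\mathbb T)\le CTM+C_M\eta .
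\end{equation}

Between restarts the atoms keep their masses and cyclic order, apart from mergers. Cutting only separates atoms of equal sign. Neither process increases $\sup_I|\mu_t(I)|$, which is initially at most $2\ep+C_M\eta$. By (\ref{unfold}) and (\ref{nu}), the oscillation of $W$ is at most $2\ep+CT\ep+C_M\eta$. By (\ref{Lbound}), $\min|W|\le CE^{1/2}\le C\eta+o(1)$. Hence $|W|\le3\ep$ if $T$, $\ep$ and $\tau$ are small. Both bounds in (\ref{boot}) are now improved, so all the estimates above hold on $[0,T]$.

\subsection{Spreading of rarefactions}

The next lemma restores the original bounds at time $T$. It is essential that its constants $C$ do not depend on $M$.

\begin{lemma}\label{spread}
Fix $n$, and let $J$ be a union of at most $n$ disjoint closed arcs. Put $m=\ep$ if $n=1$ and $m=M$ otherwise. Then
\begin{equation}\label{oleinik}
\mu_T(J)\le C|J|/T+C(T+\ep)m+C_M\eta+o(1),
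\end{equation}
where only the $o(1)$ term depends further on $n$.
\end{lemma}

\begin{proof}
We first construct a weighted length. On the half circle $\pm y>0$, let $x=|y|$ and $\Lambda=\pm\lambda_\pm>0$. For a row vector $\ell(y)$, set
\[
a=\frac1{\Lambda(y,0)}+\ell\cdot\big(U(x,V)-U(x,0)\big),\quad b=1\pm\ell\cdot\big(F(x,V)-F(x,0)\big),\quad \chi=\Lambda a-b .
\]
Since $U_V$ is invertible, we may prescribe $a_V$ freely at $V=0$. There $b_V=\pm a_VA$, and so
\[
\chi=0,\qquad \chi_{w_\pm}=\frac{\Lambda_{w_\pm}}{\Lambda}=:\kappa(y),\qquad \chi_{w_\mp}=\frac{\Lambda_{w_\mp}}\Lambda+(\lambda_+-\lambda_-)a_{w_\mp}.
\]
At $V=0$, choose $a_{w_\mp}$ so that $\chi_{w_\mp}=0$, then $a_{w_\pm}$ so that $(\partial_{w_+}+\partial_{w_-})(\Lambda a)=0$, and take $\partial_sa=0$. The second choice and (\ref{wall}) give
\begin{equation}\label{junction}
\Lambda a=1+O(|w_+-w_-|+|s|+\ep^2)=1+O(C_M\eta)
\end{equation}
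on both sides of $y=0$ and of $y=L$. Also $c\le a\le C$ and $|b_y|\le C\ep$, and $\kappa_*=\inf\kappa>0$ by (\ref{gnl}).

Define
\[
\Theta(t)=\max_J\Big\{\kappa_*t\,\mu_t(J)-\int_Ja\,dy\Big\},
\]
where $J$ runs over unions of at most $n$ disjoint closed arcs, including single points and the empty set. Then $\Theta(0)=0$.

Each arc $I$ of a maximizer has nonnegative value, so $|I|\le C\ep$. In particular $|J|\le Cm$. The endpoints of $I$ are rarefaction fronts. If $y=0$ or $y=L$ lies in $I$, we split $I$ there into two \emph{pieces}; otherwise $I$ is a single piece. Every piece has $\mu_t\ge0$, since it could otherwise be dropped.

Between events, $\Theta$ is a maximum of finitely many $C^1$ functions, one for each choice of endpoint fronts. At almost every time we may therefore differentiate along a maximizer. By Lemma \ref{errors}(a), each endpoint moves with the speed $\Lambda$ of the state just outside the arc, up to $O(\tau+d)$. At a moving jump of any family, $\dot y[a]$ equals $[b]$ up to the errors in (\ref{RH}). Summing $[b]$ along each piece, and using (\ref{junction}) where two pieces join, we find
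\[
\frac d{dt}\int_Ja\,dy=\sum_{\rm pieces}(\chi_{\rm end}-\chi_{\rm start})+O\big(\ep|J|+C_M\eta+C_Mn(\tau+d)\big).
\]
At an endpoint front, $\chi$ is evaluated in the outer state.

On a piece $I'$, the choice of $a$ gives
\[
\chi_{\rm end}-\chi_{\rm start}=\kappa\,(W_{\rm end}-W_{\rm start})+O\big(\ep|I'|+\ep|w_{\rm end}-w_{\rm start}|+|s_{\rm end}-s_{\rm start}|\big),
\]
with $\kappa$ evaluated at the start. The increments of $w$ sum to at most $Cm$, and those of $s$ to at most $C_M\eta$. Using (\ref{unfold}) and $\mu_t(I')\ge0$, we obtain
\[
\dot\Theta=\kappa_*\mu_t(J)-\frac d{dt}\int_Ja\,dy\le C\ep m+C_M\eta+C_Mn(\tau+d).
\]

Crossings and reflections leave $\Theta$ continuous. A merger only removes choices of $J$. Cutting does not increase $\Theta$, because it is always at least as good to include a whole fan. A restart increases $\Theta$ by at most $\kappa_*T\nu_k(J)+C\tau_k\ep|J|$, where $J$ is the new maximizer. By (\ref{RH}) and (\ref{nu}),
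\[
\Theta(T)\le CT(T+\ep)m+C_MT\eta+o(1),
\]
and (\ref{oleinik}) follows on dividing by $\kappa_*T$.
\end{proof}

\subsection{Completion of the proof}\label{end}

By (\ref{boot}), (\ref{lip}) and Helly's theorem, a subsequence of the approximations converges in $L^1$ at every time. Apply (\ref{balance}) to $\psi\,(U,F)$ and $\psi\,(Ds,fs)$, where $\psi\ge0$ is a test function. By (\ref{RH}), and because exact shocks produce entropy, the limit satisfies (\ref{euler}) and the entropy inequality.

A parcel spends a time at most $Cx$ within distance $x$ of a wall. The approximations therefore satisfy $\int_0^T|V(t,x)-V(t,0+)|\,dt\le C_Mx$, and similarly at $x=L$. They obey (\ref{bc}) up to $O(d(t))$, so the traces of the limit obey (\ref{bc}).

The bounds on $[0,T]$ in Proposition \ref{step} follow from the estimates above and lower semicontinuity. Since $\ep^2/\eta\to0$, (\ref{Sbound}) gives $S(T)\le\eta$ for small $\ep$. By (\ref{Lbound}), $\mathcal L(T)\le c_0\ep^3$.

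By (\ref{unfold}), inequality (\ref{oleinik}) also holds for the sum of the increments of $W$ over the arcs. Let $\tau\to0$ for almost every choice of endpoints, and then let $n\to\infty$. On a circle the total variation is twice the positive variation, so
\[
\TV w_+(T)+\TV w_-(T)\le C/T+C(T+\ep)M+C_M\eta .
\]
This is at most $M$ if $CT\le1/4$, $M\ge4C/T$ and $\ep$ is small.

For $n=1$ and small $T$ and $\ep$, the same argument gives
\[
W(T,y')-W(T,y)\le C(y'-y)/T+\ep/4\qquad\text{for almost all }y<y' .
\]
Suppose that $|W(T)|>\ep$ on a set of positive measure. Then $W\ge\ep/2$ on an arc of length $cT\ep$ behind a positive such value, or $W\le-\ep/2$ on such an arc ahead of a negative one. In either case $E(T)\ge c_1T\ep^3$, with $c_1>0$ depending only on the background. Choosing $c_0<c_1T$ excludes this. Hence $V(T)\in\mathcal K$, which proves Proposition \ref{step}.

Finally, let $s=0$ initially, and let $\bar V$ be a $C^1$ solution with the same data. It is isentropic, because $s$ is transported and vanishes at the inflow. As long as $|\bar w_\pm|\le4\ep$, repeat the proof of (\ref{Ebound}) with $\bar V$ as the reference in (\ref{HQ}). The bounds $|H_w|+|Q_w|\le C\ep$ and $H_{w_\pm w_\pm}\ge c$ still hold. So do the wall estimates, since $\bar f=f_0$ at the walls. The only new term is the right side of (\ref{pair}). As $Y(0)=0$, the new energy $\bar E$ obeys
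\[
\bar E(t)+c\Delta(t)\le C\|\bar V_t\|_{L^\infty}\int_0^t\bar E\,dt'+o(1).
\]
Gronwall's inequality and (\ref{Ybound}) show that $\bar E$, $\Delta$ and $Y$ tend to zero. The limit thus equals $\bar V$, and so $|\bar w_\pm|\le3\ep$. By continuity the condition $|\bar w_\pm|\le4\ep$ cannot fail in $[0,T]$ while $\bar V$ exists. The argument repeats on each later interval, and Theorem \ref{main} is proved. \qed

\section{The Li\'enard system and its fixed points}\label{lienard}

In \cite{Sen,Shaikh}, the ansatz $f-f_0=R\,\Phi(t)$ and truncation at second order lead to
\begin{equation}\label{lie}
\ddot\Phi+(\mathcal A\Phi+\mathcal B\dot\Phi)\dot\Phi+\mathcal C\Phi+\mathcal D\Phi^2=0 .
\end{equation}
We compare its two fixed points with the exact equations.

\subsection{The fixed point at the origin}

Theorem \ref{main} confirms that the origin is stable. The inward spiral reported in \cite{Shaikh}, however, is not a property of smooth flow. For a $C^1$ isentropic solution, $Q$ vanishes at both walls and $E$ is exactly constant. For small perturbations this gives
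\[
c\|w(0)\|_{L^2}\le\|w(t)\|_{L^2}\le C\|w(0)\|_{L^2}
\]
for as long as the solution is smooth.

\subsection{The saddle point}

The saddle $\Phi=-\mathcal C/\mathcal D$ lies at finite amplitude, where Theorem \ref{main} need not apply. The following statement has no smallness assumption.

\begin{proposition}\label{nosaddle}
Consider an entropy solution of any amplitude, with mass $\mathfrak m=\int_0^LD\,dx$. For a bounded profile $R(x)$, put $\Phi(t)=\int_0^LR\,(f-f_0)\,dx$. Then, for as long as the solution exists,
\[
|\Phi(t)|\le\|R\|_{L^\infty}(\mathfrak m+|f_0|L),\qquad \Big|\int_0^t\Phi\,dt'\Big|\le\mathfrak m\|R\|_{L^1}.
\]
\end{proposition}

\begin{proof}
The mass is constant by (\ref{bc}), and $|f|\le D$. This gives the first bound. Let $\hat R(x)=\int_0^xR$. Since $f-f_0$ vanishes at the walls, the continuity equation gives $\Phi=\frac d{dt}\int\hat RD\,dx$. The last integral stays between $\mathfrak m\min\hat R$ and $\mathfrak m\max\hat R$, which gives the second bound.
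\end{proof}

Thus no mode amplitude of the accretion rate can escape to infinity, and none can rest at or tend to a nonzero constant. The saddle and the escaping orbits of (\ref{lie}) are produced by the reduction.

\section{Concluding remarks}

Every globally subsonic accretion flow in a finite Schwarzschild shell is nonlinearly stable under standing wave boundary conditions. This holds for the untruncated equations, for all time, and after shocks have formed. The instability suggested by the Li\'enard equation, an unbounded growth of a mode of the accretion rate, does not occur at any amplitude.

The theorem has limits. The perturbations are spherically symmetric. The constants depend on the background, and we have not controlled them as the flow approaches the sound speed, as the inflow vanishes, or as $r_2\to\infty$. We do not prove uniqueness of the entropy solution after shocks form, convergence to a stationary flow, or global existence for large data.

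The Schwarzschild geometry entered only through the form of (\ref{euler}) and the energy (\ref{HQ}). It would be natural to try the same method on vertically averaged axisymmetric accretion, including accretion in the Kerr metric.

\end{document}
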